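\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimal Galois scaffolds for $p$-extensions in characteristic $p$}
\author{Claude}
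\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group. Elder and Keating proved that every local
field of characteristic $p$ has $G$-extensions which admit a Galois
scaffold. We determine, outside a finite union of hyperplanes, which
sequences of ramification breaks occur for such extensions, and the largest
precision of a scaffold on each of them. The answer can be read off from a
power-commutator presentation of $G$. The existence half of the theorem
holds on the hyperplanes as well, but there the converse can fail and the
answer can depend on the residue field. We also find exactly which
sequences occur for all groups of order $p^n$, and give explicit realizable
Hopf orders.
\end{abstract}

\section{Introduction}

Let $K$ be a local field of characteristic $p$ and let $L/K$ be a totally
ramified Galois extension with group $G$ of order $p^n$, lower ramification
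breaks $b_1\le\dots\le b_n$, and upper breaks $u_1\le\dots\le u_n$. A Galois
scaffold \cite{bce} of large enough precision reduces questions about the
Galois module structure of the ideals of $L$ to calculations with the $b_i$.
Byott and Elder \cite{large} gave sufficient conditions for a scaffold to
exist. Elder and Keating applied these to cyclic groups \cite{cyclic}, and
then, by means of Saltman's generic extensions \cite{salt}, to all
$p$-groups \cite[Theorem~5.1]{EK}. Keating and Schwartz \cite{KS} treated
extraspecial groups, in characteristic 0 as well. The theorem of \cite{EK}
assumes that the $u_i$ are distinct and congruent modulo $p^{n-1}$. It also
imposes two families of inequalities, one of which involves values of
Saltman's polynomials. It does not say whether these conditions are needed,
or whether the resulting precision can be increased.

In this paper we give an explicit condition and prove a converse. Refine the
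ramification filtration of $G$ to a chief series, and let
$\sigma_1,\dots,\sigma_n$ represent generators of its factors. Write $b(g)$
for the lower ramification number of $g\in G$, with $b(1)=\infty$. For odd
$p$ set
\[\cc=\min\bigl\{\,b(\sigma_i^p)-p^nu_i,\;\;
b([\sigma_j,\sigma_i])-p^{n-1}u_j-p^{n-2}u_i\;:\;1\le i\le j\le n\,\bigr\}.\]
For $p=2$ replace $p^{n-2}u_i$ by $p^{n-1}u_i$. A scaffold can only exist if
the $b_i$ are prime to $p$ and congruent modulo $p^n$ \cite{bon,semi}, and if
the residue field is large enough to allow for any repeated breaks. Assuming
only this, we show that whenever $\cc>0$ there is a $G$-extension with the
given ramification data and a scaffold of precision $\cc$. Moreover, every
extension with these data that has any scaffold has one of precision $\cc$.
Conversely, if the breaks avoid finitely many explicit hyperplanes, then no
scaffold has precision greater than $\cc$, and in particular none exists when
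$\cc\le0$ (Theorem~\ref{main}).

For cyclic $G$ we have $\cc=\min\{b_{i+1}-p^nu_i\}$. This is the precision
obtained in \cite{cyclic}, which the general theorem of \cite{EK} did not
recover. It turns out to be attainable for every group of order $p^n$, and to
be the best bound with this property, with no exceptional sequences
(Corollary~\ref{uniform}). For a fixed group the hyperplanes cannot be
dispensed with. On them we obtain an algebraic criterion rather than a closed
formula, and Example~\ref{wall} shows that no criterion in terms of the
filtered group and the breaks alone can hold in all cases.

Our method is to replace scaffolds by functions $t:G\to K$ which are close to
being homomorphisms. The use of $L\ot_KL$ for this purpose comes from
Bondarko's theory of semistable extensions \cite{bon} and from Keating's proof
that these are the extensions with a scaffold \cite{semi}. The estimates for
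Moore determinants are modeled on those of \cite{cyclic,EK}. The combination
$u_j+u_i/p$ is familiar as a ramification break of nonabelian extensions of
degree $p^3$ \cite{elder}.

All local fields are complete with perfect residue field. We write $\kappa$
for the residue field of $K$, and $\OO_F$, $\pi_F$, $v_F$ for the valuation
ring, a uniformizer, and the normalized valuation of a local field $F$. The
ring of functions from a set $S$ to $F$ is denoted by $F^S$. When a valuation
is understood, $h\equiv h'\ (>a)$ means that $h-h'$ is zero or has valuation
greater than $a$. A basis of a valued vector space is \emph{orthogonal} if the
valuation of each linear combination is the minimum of the valuations of its
terms. This property is preserved when each basis vector is changed by a term
of larger valuation.

\section{Weights on $p$-filtered groups} \label{groups}

In this section we define the numerical invariants that we need and prove a
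lemma about multiplication in $\F_p[G]$.

As in \cite{EK}, a \emph{$p$-filtered group} is a group $G$ of order $q=p^n$
with a chain $G=G_{(0)}>G_{(1)}>\dots>G_{(n)}=\{1\}$ of normal subgroups. Fix
$\sigma_i\in G_{(i-1)}\smallsetminus G_{(i)}$. Each $g\in G$ has a unique
expression $\sigma_1^{\ep_1(g)}\cdots\sigma_n^{\ep_n(g)}$ with
$0\le\ep_i(g)<p$, and we regard $\ep_i$ as a function $G\to\F_p$. Set
\[r_{ii}=\sigma_i^p,\qquad
r_{ij}=[\sigma_j,\sigma_i]=\sigma_j^{-1}\sigma_i^{-1}\sigma_j\sigma_i
\quad(i<j).\]
Then $r_{ij}\in G_{(j)}$ for $i\le j$. We write $G'$ for the quotient
$G/G_{(n-1)}$.

A \emph{type} is a sequence $\bb$ of real numbers $0<b_1\le\dots\le b_n$. Set
$b(g)=b_i$ for $g\in G_{(i-1)}\smallsetminus G_{(i)}$ and $b(1)=\infty$. Define
$u_1=b_1$, $u_{i+1}=u_i+p^{-i}(b_{i+1}-b_i)$, and
\[\nu_{ij}=\begin{cases}
pu_i&\text{if }i=j,\\
u_j+u_i/p&\text{if $i<j$ and }p>2,\\
u_j+u_i&\text{if $i<j$ and }p=2.
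\end{cases}\]
Let $s_{ij}\in\{p,1+1/p\}$ be the sum of the coefficients of $\nu_{ij}$. Call
two pairs $(i,j)$, $(i',j')$ \emph{similar} if $s_{ij}=s_{i'j'}$. Thus for
$p=2$ all pairs are similar, while for $p>2$ the powers form one class and the
commutators form another.

\begin{definition}
For $1\le m\le n$ and $i\le j$ with $r_{ij}\notin G_{(m)}$ set
\[\cc_{ij}^{(m)}=b(r_{ij})-p^{m-1}\nu_{ij}.\]
Put $\cc_{ij}=\cc_{ij}^{(n)}$ and
$\cc=\cc(G,\bb)=\min\{\cc_{ij}:r_{ij}\ne1\}$, with $\cc=\infty$ if $G$ is
elementary abelian. Say that $\bb$ is \emph{resonant} for $G$ if
$\cc_{ij}^{(m)}=\cc_{i'j'}^{(m)}\le0$ for some $m$ and two distinct similar
pairs.
\end{definition}

We have $\cc_{ij}^{(m)}=b_k-p^{m-1}\nu_{ij}$ for some $k>j$. Viewed as a linear
form in $u_1,\dots,u_n$, this determines $k$, and then $(i,j)$. Hence the
equations $\cc_{ij}^{(m)}=\cc_{i'j'}^{(m)}$ define finitely many hyperplanes.

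Let $X_i=\sigma_i-1\in\F_p[G]$. Give the letter $X_i$ the weight
$U_i=p^{n-1}u_i$, and let $U(W)$ be the total weight of a word $W$ in these
letters. Set $W_{ii}=X_i^p$, $W_{ij}=X_jX_i$ for $i<j$, and
$N_{ij}=p^{n-1}\nu_{ij}$. Then
\begin{equation} \label{NU}
N_{ij}\le U(W_{ij})<2N_{ij}\le pN_{ij}.
\end{equation}
We will often assume that
\begin{equation} \tag{H}
U(W_{ij})<p\,b(r_{ij})\quad\text{whenever }r_{ij}\notin G_{(n-1)}.
\end{equation}
Give $G'$ the type $\bb'=(pb_1,\dots,pb_{n-1})$. This leaves the numbers $U_i$
and $N_{ij}$ unchanged, so by (\ref{NU}) we get
\begin{equation} \label{implies}
\cc(G,\bb)\ge0\;\Longrightarrow\;\text{(H)}\;\Longrightarrow\;\cc(G',\bb')>0.
\end{equation}

\begin{lemma} \label{ineq}
For $l<n$ we have $pb_l\le U_l$. If $i\le j<n$ and $l\in\{i,j\}$ then
$U(W_{ij})-U_l+pb_l\le N_{ij}$.
\end{lemma}

\begin{proof}
The definition of $u_l$ gives
\begin{equation} \label{Ul}
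U_l=p^{n-l}b_l+(p-1)\sum_{k<l}p^{n-k-1}b_k.
\end{equation}
This proves the first claim, and the case $i=j$ of the second. Let $i<j<n$.
Then $i\le n-2$, so $pb_i\le U_i/p$. Also
\[U_j-pb_j\ge(1-p^{-1})\sum_{k\le i}p^{n-k}b_k\ge(1-p^{-1})U_i.\]
Hence $pb_i+U_j$ and $U_i+pb_j$ are both at most $U_j+U_i/p\le N_{ij}$.
\end{proof}

The \emph{standard} words $X_1^{a_1}\cdots X_n^{a_n}$ with $0\le a_i<p$ form a
basis for $\F_p[G]$, and
\begin{equation} \label{gexp}
g=\sum_{a_1,\dots,a_n}\binom{\ep_1(g)}{a_1}\cdots\binom{\ep_n(g)}{a_n}
X_1^{a_1}\cdots X_n^{a_n}.
\end{equation}
So the linear extension of $\ep_k$ to $\F_p[G]$ gives the coefficient of $X_k$.
The next proof uses the usual collection process for bases of Jennings type.

\begin{lemma} \label{words}
Assume \textup{(H)}. We have $\ep_k(W_{ij})=\ep_k(r_{ij})$. Let $W$ be a word
of length at least $2$, not one of the $W_{ij}$, such that $\ep_k(W)\ne0$. Then
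$X_n$ does not occur in $W$, and $U(W)<N_{ij}$ for some $(i,j)$ with
$\ep_k(r_{ij})\ne0$.
\end{lemma}

\begin{proof}
In $\F_p[G]$ we have
\[W_{ii}=r_{ii}-1,\qquad
W_{ij}=X_iX_j+(1+X_i)(1+X_j)(r_{ij}-1)\quad(i<j).\]
Expand $r_{ij}-1$ by (\ref{gexp}). The right sides are then combinations of
standard words, which gives the first claim. Each of these words other than
$X_iX_j$ contains a letter $X_l$ with $l>j$ and $\ep_l(r_{ij})\ne0$.

A nonstandard word has some $W_{ij}$ as a subword, and can be rewritten by
these rules. Call the replacement of $X_jX_i$ by $X_iX_j$ a swap, and the
replacement of $W_{ij}$ by any other word on the right a substitution. A
substitution increases the sum of $(p+1)^l$ over the letters $X_l$. A swap
preserves this sum and reduces the number of inversions. Sufficiently long
words are zero, because the augmentation ideal is nilpotent, and may be
discarded. Hence the rewriting terminates.

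Since $\ep_k(W)\ne0$, some chain of swaps and substitutions leads from $W$ to
$X_k$. The next to last word must be some $W_{ij}$ with $\ep_k(r_{ij})\ne0$.
The largest index in a word never decreases, so all letters up to this point
have index at most $j<n$. By (H), each substitution before the final step
therefore removes a subword of weight less than $pb_l$ and inserts a word
containing $X_l$, for some $l<n$. It increases the weight by more than
$U_l-pb_l\ge0$. There is at least one such substitution, since otherwise $W$
would be a nonstandard rearrangement of $W_{ij}$, hence equal to $W_{ij}$. For
the last of them we have $l\in\{i,j\}$. So
$U(W)<U(W_{ij})-U_l+pb_l\le N_{ij}$ by Lemma~\ref{ineq}.
\end{proof}

\section{Coordinates on $p$-filtered groups} \label{coords}

In this section we study how close an injective function $G\to K$ can come to
being a homomorphism. No field extensions are involved, and $v$ may be any
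fixed positive multiple of $v_K$. For $h\in K^G$ set
\[\delta h(g,g')=h(g)+h(g')-h(gg').\]
We identify $K^{G\times G}$ with $K^G\ot K^G$.

\begin{definition}
A \emph{coordinate} on $G$ of type $\bb$ and radius $\rho\in\mathbb{R}$ is a
function $t:G\to K$ such that $t(1)=0$ and
\[v(t(g)-t(g'))=\rho+b(g^{-1}g')\qquad(g,g'\in G).\]
The powers $t^s$ with $0\le s<q$ then form a basis for $K^G$. Define $w=w_t$ on
$K^G$ and $K^{G\times G}$ by
\begin{align*}
w\Bigl(\sum a_st^s\Bigr)&=\min\{v(a_s)+s\rho\},\\
w\Bigl(\sum a_{rs}t^r\ot t^s\Bigr)&=\min\{v(a_{rs})+(r+s)\rho\},
\end{align*}
where $0\le r,s<q$. The \emph{precision} of $t$ is $\pr(t)=w(\delta t)-\rho$.
\end{definition}

The roots of $\prod_g(T-t(g))$ have valuation greater than $\rho$. Reducing
modulo this polynomial shows that, if larger exponents are allowed, the two
formulas for $w$ remain true with $\ge$ in place of $=$. In particular
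$w(hh')\ge w(h)+w(h')$. For $h=H(t)$ with $\deg H<q$ we set
\[\delta_0h=h\ot1+1\ot h-H(t\ot1+1\ot t).\]

\begin{lemma} \label{basic}
Let $t$ be a coordinate of type $\bb$ and radius $\rho$, and let $h\in K^G$.
\begin{enumerate}[(a)]
\item We have $v(h(g))\ge w(h)$ and $v(h(g)-h(g'))\ge w(h)+b(g^{-1}g')$. Also
$w(\delta t(\,\cdot\,,g))\ge\rho+\pr(t)+b(g)$.
\item If $t'(1)=0$ and $w(t'-t)>\rho$, then $t'$ is a coordinate of the same
type and radius, and $w_{t'}=w_t$.
\item We have $w(\delta_0h)\ge w(h)$, with equality if $h$ involves none of
$1,t,t^p,t^{p^2},\dots$. If $\pr(t)>0$ then
$\delta h\equiv\delta_0h\ (>w(h))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims in (a) are clear for monomials. Since $\delta t(g',1)=0$,
the third follows by applying the second in the last variable. Part (b) follows
from (a) and the congruences $t'^s\equiv t^s\ (>s\rho)$. For (c), the polynomial
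$T^s+T'^s-(T+T')^s\in\F_p[T,T']$ is homogeneous of degree $s$, and is zero only
when $s$ is a power of $p$. The last claim follows by expanding
$h(gg')=H(t(g)+t(g')-\delta t(g,g'))$.
\end{proof}

\begin{lemma} \label{quot}
Let $t$ be a coordinate of type $\bb$ and radius $\rho$, and set
$\omega=t(\sigma_n)$.
\begin{enumerate}[(a)]
\item If $c=\pr(t)>0$, then there is a coordinate $t'$ with $w(t'-t)\ge\rho+c$,
$\pr(t')\ge c$, and $t'(g\sigma_n)=t'(g)+\omega$ for all $g$.
\item If $t(g\sigma_n)=t(g)+\omega$ for all $g$, then $y=t^p-\omega^{p-1}t$ is a
coordinate on $G'$ of type $\bb'$ and radius $p\rho$, and $w_y$ is the
restriction of $w_t$. If $\pr(t)>0$ then $\pr(y)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set $Dh(g)=h(g\sigma_n)-h(g)$, so that $D^p=0$. By Lemma~\ref{basic}(a) we
have $Dt=\omega+e$ with $w(e)\ge v(\omega)+c$. For $h=H(t)$ we get
$Dh=H(t+\omega+e)-H(t)$. Hence $w(Dh)\ge w(h)+b_n$, and omitting $e$ changes
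$Dh$ by a term of valuation at least $w(h)+b_n+c$. For $0\le s<p$ let
$B_s=\binom{t/\omega}{s}$, so $w(B_s)=-sb_n$. Pascal's identity and induction
give
\[w(D^jB_{p-1}-B_{p-1-j})\ge c-(p-1-j)b_n\qquad(0\le j<p).\]
Thus $E=D^{p-1}B_{p-1}$ satisfies $w(E-1)\ge c$ and $DE=0$. So
$t''=\omega E^{-1}D^{p-2}B_{p-1}$ satisfies $Dt''=\omega$ and
$w(t''-t)\ge\rho+c$. By Lemma~\ref{basic}, $t'=t''-t''(1)$ has the required
properties.

(b) We have $y(g)-y(g')=\prod_{a=0}^{p-1}(t(g)-t(g'\sigma_n^a))$, which gives
the type and radius of $y$. The congruences $y^s\equiv t^{ps}\ (>ps\rho)$ for
$s<q/p$ show that $w_t$ restricts to $w_y$. Finally,
$\delta y=(\delta t)^p-\omega^{p-1}\delta t$ and $v(\omega)>\rho$.
\end{proof}

We now single out an $n$-parameter family of coordinates. Set $\theta_k=\ep_k$
if $p=2$, and
\[\theta_k=\ep_k-\frac12\sum_{i<j}\ep_k(r_{ij})\,\ep_i\ep_j
\qquad\text{if }p>2.\]
Only indices $i<j<k$ contribute to the sum, and $\theta_k(\sigma_l)$ is $1$ for
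$l=k$ and $0$ otherwise. For $k<n$ the function $\theta_k$ agrees with the one
defined for $G'$. For $\omega\in K^n$ put
\[t_\omega=\omega_1\theta_1+\dots+\omega_n\theta_n.\]
The map $(\theta_1,\dots,\theta_n):G\to\F_p^n$ is a bijection, and the images of
$g$ and $g'$ first differ in place $k$ exactly when
$g^{-1}g'\in G_{(k-1)}\smallsetminus G_{(k)}$. Hence $t_\omega$ is a coordinate
of type $\bb$ and radius $\rho$ if and only if
\begin{equation} \label{adapted}
v(a_k\omega_k+\dots+a_n\omega_n)=\rho+b_k
\qquad(1\le k\le n,\ a_l\in\F_p,\ a_k\ne0).
\end{equation}
We call such coordinates \emph{linear}. For functions $h,h'$ write
\[h\wedge h'=h\ot h'-h'\ot h,\qquad
C(h)=\sum_{a=1}^{p-1}\frac{h^a\ot h^{p-a}}{a!\,(p-a)!}.\]
In the next two statements $n\ge2$, $y$ is a linear coordinate on $G'$ of type
$\bb'$, and $w=w_y$. We set $\CC=C(y^{p^{n-2}})$ and, if $n\ge3$,
$\DD=y^{p^{n-2}}\wedge y^{p^{n-3}}$.

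\begin{lemma} \label{moore}
For $i<n$ we have $w(\theta_i)=-U_i$, and for $i<j<n$ we have
$w(\theta_j\wedge\theta_i)=-U_j-U_i/p$. There are
$\xi_i,\xi_{ij}\in K^\times$ such that
\[\theta_i\equiv\xi_iy^{p^{n-2}}\ \ (>-U_i),\qquad
\theta_j\wedge\theta_i\equiv\xi_{ij}\DD\ \ (>-U_j-U_i/p).\]
\end{lemma}

\begin{proof}
Write $y=\sum y_k\theta_k$ and let $\rho'$ be its radius. Then
$y^{p^a}=\sum_ky_k^{p^a}\theta_k$ for $0\le a\le n-2$. Let $\Delta_{I,A}$ be the
minor of the matrix $(y_k^{p^a})$ obtained by deleting a set $I$ of indices $k$
and an equally large set $A$ of exponents $a$. List the remaining indices as
$k_1<k_2<\cdots$ and the remaining exponents as $a_1>a_2>\cdots$. By the
rearrangement inequality,
\[v(\Delta_{I,A})\ge\rho'\sum_{a\notin A}p^a+S(I,A),\qquad
\text{where }S(I,A)=\sum_sp^{a_s+1}b_{k_s}.\]
Suppose $A$ consists of the $|I|$ largest exponents. Then $\Delta_{I,A}$ is a
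Moore determinant, equal up to sign to the product of all the elements
$y_{k_s}+\sum_{s'>s}c_{s'}y_{k_{s'}}$ with $c_{s'}\in\F_p$. So equality holds by
(\ref{adapted}). Since $b_1>0$, every other $A$ gives a larger value of
$S(I,A)$.

By Jacobi's formula for the minors of an inverse matrix, the coefficient of
$\bigwedge_{a\in A}y^{p^a}$ in $\bigwedge_{i\in I}\theta_i$ is
$\pm\Delta_{I,A}/\Delta_{\varnothing,\varnothing}$. Hence the term with the
largest exponents is the unique one of least valuation, and its valuation is
$S(I,A)-S(\varnothing,\varnothing)$. By (\ref{Ul}), deleting an index $j$ and
the largest exponent lowers $S$ by $U_j$. Deleting next an index $i<j$ and the
second largest exponent lowers it by $U_i/p$.
\end{proof}

\begin{prop} \label{lead}
Assume \textup{(H)}. Then $w(\delta\theta_k)>-pb_k$ for $k<n$. Let $\omega$
satisfy \textup{(\ref{adapted})}. For $r_{ij}\ne1$ set
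$\omega_{ij}=\sum_k\ep_k(r_{ij})\omega_k$ and
\[M_{ij}=\begin{cases}
\omega_{ij}\xi_i^p\,\CC&\text{if }i=j,\\
\frac12\omega_{ij}\xi_{ij}\DD&\text{if $i<j$ and }p>2,\\
\omega_{ij}\xi_i\xi_j\CC&\text{if $i<j$ and }p=2.
\end{cases}\]
Then $w(M_{ij})=\rho+\cc_{ij}$, the function $\delta t_\omega$ factors through
$G'\times G'$, and
\[-\delta t_\omega\equiv\sum_{r_{ij}\ne1}M_{ij}\quad(>\rho+\cc).\]
\end{prop}

\begin{proof}
Using (H), Lemmas~\ref{ineq} and \ref{moore}, and induction on $k$, we get
\begin{equation} \label{epth}
w(\ep_k-\theta_k)>-pb_k,\qquad w(\ep_k)=-U_k\qquad(k<n).
\end{equation}
For $k\le n$ let $N_k$ be the largest $N_{ij}$ with $\ep_k(r_{ij})\ne0$, or
$-\infty$ if there is none. Compute $\ep_k(gg')$ by multiplying the expansions
(\ref{gexp}) of $g$ and $g'$. The terms in which one of the two words is empty
give $\ep_k(g)+\ep_k(g')$. Apply Lemma~\ref{words} to the remaining terms. Since
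$\binom{\ep_i}{a}\equiv\ep_i^a/a!\ (>-aU_i)$, we get
\[-\delta\ep_k\equiv\sum_i\ep_k(r_{ii})C(\ep_i)
+\sum_{i<j}\ep_k(r_{ij})\,\ep_j\ot\ep_i\quad(>-N_k),\]
and both sides are functions on $G'\times G'$. By (H) it follows that
\begin{equation} \label{depk}
w(\delta\ep_k)>-pb_k\qquad(k<n).
\end{equation}

Now Lemma~\ref{ineq} allows us to discard two kinds of error. First, by
(\ref{epth}), replacing $\ep_i,\ep_j$ by $\theta_i,\theta_j$ in the $(i,j)$ term
causes an error of valuation greater than $-N_{ij}$. Second, multiplying the
identities $\ep_l(gg')=\ep_l(g)+\ep_l(g')-\delta\ep_l(g,g')$ for $l=i,j$ and
using (\ref{depk}) gives
\[-\delta(\ep_i\ep_j)\equiv\ep_i\ot\ep_j+\ep_j\ot\ep_i\quad(>-N_{ij})
\qquad(i<j<n).\]
So for $p>2$ we have
\[-\delta\theta_k\equiv\sum_i\ep_k(r_{ii})C(\theta_i)
+\frac12\sum_{i<j}\ep_k(r_{ij})\,\theta_j\wedge\theta_i\quad(>-N_k).\]
For $p=2$ the same holds with $\theta_j\ot\theta_i$ in place of
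$\frac12\theta_j\wedge\theta_i$. By Lemma~\ref{moore} each nonzero $(i,j)$ term
has valuation $-N_{ij}$. Hence $w(\delta\theta_k)\ge-N_k$, and this exceeds
$-pb_k$ if $k<n$. Finally, multiply by $\omega_k$, sum over $k$, and insert the
leading terms from Lemma~\ref{moore}. Since $b_k-N_k\ge\cc$ and
$v(\omega_{ij})=\rho+b(r_{ij})$, the remaining claims follow.
\end{proof}

\begin{cor} \label{linprec}
If $\cc>0$ then every linear coordinate of type $\bb$ has precision at least
$\cc$.
\end{cor}

\begin{proof}
If $n=1$ then $\delta t_\omega=0$. Otherwise, by (\ref{implies}) and
Lemma~\ref{quot}(b), we may apply the proposition with the linear coordinate
$y=t_\omega^p-\omega_n^{p-1}t_\omega$.
\end{proof}

To prove a converse we must deal with arbitrary coordinates. The point is that
the nonlinear part of a coordinate cannot cancel the terms $M_{ij}$.

\begin{prop} \label{linearize}
Assume \textup{(H)}, and let $t$ be a coordinate of type $\bb$ and radius $\rho$
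with $\pr(t)>0$.
\begin{enumerate}[(a)]
\item If $\cc>0$, then there is a linear coordinate $t_0$ with
$w_t(t-t_0)>\rho$. If moreover $\pr(t)>\cc$, we may choose $t_0$ with
$\pr(t_0)>\cc$.
\item If $\pr(t)>\cc$, then $w(\sum M_{ij})>\rho+\cc$ for some $y$ and $\omega$
as in Proposition~\ref{lead}. In particular, $\cc_{ij}=\cc$ for two distinct
similar pairs.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. By Lemma~\ref{quot}(a) we may assume that
$t(g\sigma_n)=t(g)+t(\sigma_n)$ for all $g$. If $n=1$ then $t$ is linear and
$\cc=\infty$. Let $n\ge2$. By Lemma~\ref{quot}(b), (\ref{implies}), part (a) for
$G'$, and Lemma~\ref{basic}(b), there is a linear coordinate $y$ on $G'$ of type
$\bb'$ such that $w=w_t$ restricts to $w_y$.

Set $\omega_k=t(\sigma_k)$. By Lemma~\ref{basic}(a), $t$ is a homomorphism on
$G_{(k-1)}$ modulo elements of valuation greater than $\rho+b_k$. So $\omega$
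satisfies (\ref{adapted}). The function $t-\omega_n\theta_n$ factors through
$G'$ and vanishes at $1$. Write it as a polynomial in $y$ of degree less than
$p^{n-1}$, and let $h$ be the sum of the terms whose degree is not one of
$1,p,p^2,\dots$. The other terms are linear combinations of
$\theta_1,\dots,\theta_{n-1}$. Evaluating at the $\sigma_k$ gives
\[t=t_\omega+h-\sum_{k<n}h(\sigma_k)\theta_k.\]
Lemma~\ref{basic}(a) for $y$ gives $v(h(\sigma_k))\ge w(h)+pb_k$. Therefore
$h(\sigma_k)\delta\theta_k\equiv0\ (>w(h))$ by Proposition~\ref{lead}. Since
$\pr(y)>0$ by Corollary~\ref{linprec}, we also have
$\delta h\equiv\delta_0h\ (>w(h))$, where $\delta_0$ is formed using $y$. Setting
$M=\sum M_{ij}$ we get
\[\delta t=\delta_0h-M+E_1+E_2,\qquad
E_1\equiv0\ (>\rho+\cc),\qquad E_2\equiv0\ (>w(h)).\]

Write $M=P\CC+Q\DD$ with $P,Q\in K$, the last term being absent if $p=2$ or
$n=2$. As a polynomial in $y\ot1$ and $1\ot y$, $\CC$ is homogeneous of degree
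$p^{n-1}$, while $\DD$ and $\delta_0h$ have smaller degree. Moreover $\DD$ is
antisymmetric and $\delta_0h$ is symmetric. Together with Lemma~\ref{basic}(c)
this gives
\[w(\delta t-E_1)=w(\delta_0h-M)=\min\{w(h),\,w(P\CC),\,w(Q\DD)\}.\]
If $\pr(t)>\cc$, then all three numbers on the right exceed $\rho+\cc$. Each of
$P\CC$ and $Q\DD$ is the sum of the $M_{ij}$ over one class of similar pairs, so
(b) follows. If $\cc>0$ then $w(h)>\rho$, so $t_0=t-h$ is a linear coordinate by
Lemma~\ref{basic}(b). If also $\pr(t)>\cc$, then $w(\delta h)\ge w(h)>\rho+\cc$,
and hence $\pr(t_0)>\cc$.
\end{proof}

Hypothesis (H) may fail when $\cc<0$. We get around this by varying the radius,
which is the reason for allowing real types.

\begin{prop} \label{necessary}
Suppose that $\bb$ is not resonant for $G$, and that $G$ has a coordinate $t$ of
type $\bb$ with $\pr(t)>0$. Then $\cc>0$.
\end{prop}

\begin{proof}
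We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. The numbers
attached to $(G',\bb')$ are the $p\,\cc_{ij}^{(m)}$ with $m<n$, so $\bb'$ is not
resonant for $G'$. By Lemma~\ref{quot} and induction,
\begin{equation} \label{fromquot}
p\,b(r_{ij})-N_{ij}>0\qquad(r_{ij}\notin G_{(n-1)}).
\end{equation}
The restriction of $t$ to $G_{(1)}$ is a coordinate of type $(b_2,\dots,b_n)$
with positive precision. The upper numbers for this type are $pu_i-(p-1)u_1$
for $i\ge2$. So the numbers attached to $G_{(1)}$ at level $m-1$ are
$\cc_{ij}^{(m)}+(p-1)p^{m-2}s_{ij}u_1$ with $i\ge2$. The added term is positive
and is the same for similar pairs. Hence this type is not resonant either, and
induction gives
\begin{equation} \label{fromsub}
\cc_{ij}+(p-1)p^{n-2}s_{ij}u_1>0\qquad(i\ge2,\ r_{ij}\ne1).
\end{equation}

Let $\rho$ be the radius of $t$ and let $0\le\beta<b_1$. The same function $t$ is
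a coordinate of type $\bb_\beta=(b_1-\beta,\dots,b_n-\beta)$ and radius
$\rho+\beta$. Its precision is still positive, since $\delta t$ has no constant
term. The upper numbers of $\bb_\beta$ are $u_i-\beta$, so $\cc_{ij}$ is replaced
by the increasing function
\[\cc_{ij}(\beta)=\cc_{ij}+(p^{n-1}s_{ij}-1)\beta.\]

We claim that $\bb_\beta$ satisfies (H) for $\beta$ close to $b_1$. For $i\ge2$
we have $\cc_{ij}(b_1)>0$ by (\ref{fromsub}), because $p^{n-2}s_{ij}\ge1$. So
$\cc_{ij}(\beta)>0$ for $\beta$ near $b_1$, and the required inequality follows
from (\ref{NU}). For $i=1$, the left side of (\ref{fromquot}) increases with
$\beta$, whereas $U(W_{1j})-N_{1j}\le p^{n-1}(b_1-\beta)$ tends to $0$. This
proves the claim.

Suppose that $\cc\le0$, and choose $\beta$ as in the claim. If
$\cc(G,\bb_\beta)>0$, decrease $\beta$ until $\cc(G,\bb_\beta)=0$. Then (H) still
holds by (\ref{implies}). In either case we have found $\beta\ge0$ such that
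$\bb_\beta$ satisfies (H) and $\cc(G,\bb_\beta)\le0$. By
Proposition~\ref{linearize}(b) there are distinct similar pairs with
$\cc_{ij}(\beta)=\cc_{i'j'}(\beta)\le0$. These two functions have the same
positive slope, so $\cc_{ij}=\cc_{i'j'}\le0$. This contradicts the assumption
that $\bb$ is not resonant.
\end{proof}

\section{Coordinates and $G$-extensions} \label{exts}

In this section we pass from scaffolds to coordinates and back without loss of
precision. From now on $v=qv_K$, extended to $K^{sep}$. Say that $L/K$ is an
extension \emph{of type $(G,\bb)$} if it is a totally ramified Galois extension,
with group identified with $G$, such that $v(g\pi_L-\pi_L)=b(g)+1$ for all
$g\in G$. Every totally ramified Galois $p$-extension has such a type. In this
situation $v=v_L$, the $b_i$ are the lower breaks and are prime to $p$, and
\begin{equation} \label{shift}
v(gx-x)=v(x)+b(g)\qquad\text{if $x\in L$ and }p\nmid v(x).
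\end{equation}

We recall some material from \cite[\S2]{bce}. For $0\le s<q$ let $s_{(j)}$ be the
coefficient of $p^j$ in the base-$p$ expansion of $s$, and write $r\preceq s$ if
$r_{(j)}\le s_{(j)}$ for all $j$. Set $\fb(s)=\sum_is_{(n-i)}p^{n-i}b_i$. For
$j\in\Z$ let $\fa(j)$ be the unique $s$ with $\fb(s)\equiv-j\pmod q$. Let $c$ be
a positive integer or $\infty$. A \emph{Galois scaffold of precision $c$}
consists of $\lambda_j\in L$ for $j\in\Z$ and $\Psi_1,\dots,\Psi_n\in K[G]$ with
the following properties:
\begin{enumerate}[(i)]
\item $v(\lambda_j)=j$, $\lambda_{j+q}/\lambda_j\in K$, and $\Psi_i(1)=0$.
\item Modulo elements of valuation at least $j+p^{n-i}b_i+c$, the element
$\Psi_i(\lambda_j)$ lies in $\OO_K^\times\lambda_{j+p^{n-i}b_i}$ if
$\fa(j)_{(n-i)}\ge1$, and is $0$ otherwise.
\end{enumerate}
The elements $\Psi^{(s)}=\Psi_n^{s_{(0)}}\cdots\Psi_1^{s_{(n-1)}}$ then form a
basis for $K[G]$, and
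\begin{equation} \label{Psis}
v(\Psi^{(s)}(\lambda_j))\;\begin{cases}
=j+\fb(s)&\text{if }s\preceq\fa(j),\\
\ge j+\fb(s)+c&\text{otherwise.}
\end{cases}
\end{equation}

We identify the tensor power $L^{\ot(m+1)}$ over $K$ with the ring $L^{G^m}$ of
$m$-cochains, by sending $z_0\ot\dots\ot z_m$ to
\[(g_1,\dots,g_m)\longmapsto z_0\cdot g_1(z_1)\cdot g_1g_2(z_2)\cdots
g_1\cdots g_m(z_m).\]
The coboundary map $\delta$ becomes the alternating sum of the maps which insert
a factor $1$. For example, $\delta x=1\ot x-x\ot1$ is the function
$g\mapsto gx-x$. On $K^G$ it agrees with the map $\delta$ of
Section~\ref{coords}.

Define $\mu$ on $L^{\ot(m+1)}$ by declaring that $\mu(F)\ge a$ if and only if $F$
is a sum of tensors $z_0\ot\dots\ot z_m$ with $\sum v(z_j)\ge a$. Then
$\mu(FF')\ge\mu(F)+\mu(F')$. If $p\nmid v(x)$, the tensors
$x^{i_0}\ot\dots\ot x^{i_m}$ with $0\le i_j<q$ form an orthogonal $K$-basis, with
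valuations $v(x)\sum i_j$. Let $\ell:L\to K$ give the coefficient of $1$ in the
basis $1,\pi_L,\dots,\pi_L^{q-1}$, and set
$\eta(z_0\ot\dots\ot z_m)=\ell(z_0)z_1\ot\dots\ot z_m$. This is the standard
contraction of the Amitsur complex:
\begin{equation} \label{homotopy}
\eta\delta z=z-\ell(z)\quad(z\in L),\qquad
\eta\delta F+\delta\eta F=F\quad(m\ge1).
\end{equation}
Neither $\delta$ nor $\eta$ decreases $\mu$.

\begin{lemma} \label{compare}
Let $L/K$ have type $(G,\bb)$ and let $c\ge1$. Suppose that $x\in L$ and
$t\in K^G$ satisfy
\begin{equation} \label{pair}
p\nmid\rho:=v(x),\qquad t(1)=0,\qquad\mu(\delta x-t)\ge\rho+c.
\end{equation}
Then the $t^s$ with $0\le s<q$ form an orthogonal $L$-basis of $L^G$, with
$\mu(t^s)=s\rho$. Furthermore, $t$ is a coordinate of type $\bb$ and radius
$\rho$, we have $\mu=w_t$ on $K^G$ and $K^{G\times G}$, and $\pr(t)\ge c$.
\end{lemma}

\begin{proof}
Write $x_j$ for the tensor with $x$ in place $j$ and $1$ elsewhere. The binomial
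expansions of $(x_m-x_{m-1})^s$ and of $x_m^s=((x_m-x_{m-1})+x_{m-1})^s$ show
that
\[\mu\Bigl(\sum_{s<q}F_s\,(x_m-x_{m-1})^s\Bigr)=\min\{\mu(F_s)+s\rho\}
\qquad(F_s\in L^{\ot m}\ot1).\]
So the $(\delta x)^s$ form an orthogonal $L$-basis of $L^G$, and the
$(x_1-x_0)^r(x_2-x_1)^s$ form one of $L^{G\times G}$. Up to terms of larger
valuation these are the functions $t^s$ and $(g,g')\mapsto t(g)^rt(g')^s$. This
proves the claims about $\mu$.

Write $e=\delta x-t=\sum e_s(\delta x)^s$, with $v(e_s)\ge c-(s-1)\rho$. By
(\ref{shift}) we get $v(e(g)-e(g'))\ge c+v(gx-g'x)$. Hence
$v(t(g)-t(g'))=v(gx-g'x)=\rho+b(g^{-1}g')$. Finally $\delta t=-\delta e$, so
$\pr(t)\ge c$.
\end{proof}

For $c=1$ the following criterion is a form of Keating's theorem \cite{semi}. The
operators in its proof imitate the divided power scaffolds on inseparable
extensions in \cite[\S5]{bce}.

\begin{theorem} \label{criterion}
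An extension $L/K$ of type $(G,\bb)$ has a Galois scaffold of precision $c$ if and
only if there are $x\in L$ and $t\in K^G$ satisfying \textup{(\ref{pair})}. In
that case $b_i\equiv-\rho\pmod q$ for all $i$.
\end{theorem}

\begin{proof}
Suppose that $L/K$ has a scaffold of precision $c$. Let $\{\phi_s\}$ be the basis
of $K^G$ dual to $\{\Psi^{(s)}\}$. Then $\phi_0=1$, $\phi_1(1)=0$, and
\begin{equation} \label{dualexp}
1\ot z=\sum_{r<q}\Psi^{(r)}(z)\,\phi_r\qquad(z\in L).
\end{equation}
Let $a$ be the minimum of $\mu(\phi_s)+\fb(s)$, and let $s$ be the least index
attaining it. Take $z=\lambda_{-\fb(s)}$ in (\ref{dualexp}). By (\ref{Psis}) the
term $r=s$ has valuation $a-\fb(s)$, and all other terms have larger valuation.
The left side has valuation $-\fb(s)$, so $a=0$. Thus $\mu(\phi_r)\ge-\fb(r)$ for
all $r$.

Taking $z=\lambda_0$ now gives $\mu(\delta\lambda_0)\ge c$, so
$v(\lambda_0-\ell(\lambda_0))\ge c$ by (\ref{homotopy}). Next take
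$z=x=\lambda_{-b_n}$. Since $\fa(-b_n)=1$, there is $u\in\OO_K^\times$ with
$\mu(\delta x-u\lambda_0\phi_1)\ge-b_n+c$. Hence $x$ and
$t=u\,\ell(\lambda_0)\phi_1$ satisfy (\ref{pair}).

Conversely, assume (\ref{pair}). Then $\rho+b_i=v(t(\sigma_i))\in q\Z$. Let
$\{\partial_r\}$ be the basis of $K[G]$ dual to $\{t^r\}$, so that $\partial_r(z)$
is the coefficient of $t^r$ in $1\ot z$. We have
$\mu(1\ot x^s-(x+t)^s)\ge s\rho+c$. By Lemma~\ref{compare} this gives
\[v\Bigl(\partial_r(x^s)-\binom sr x^{s-r}\Bigr)\ge(s-r)\rho+c
\qquad(0\le r,s<q).\]
For $j\in\Z$ the number $s=\fa(j)$ satisfies $s\rho\equiv j\pmod q$, so we may set
\[\lambda_j=\frac{\pi_K^{(j-s\rho)/q}\,x^s}{s_{(0)}!\cdots s_{(n-1)}!},\qquad
\Psi_i=\pi_K^{(b_i+\rho)/p^i}\partial_{p^{n-i}}.\]
Since $\binom{s}{p^{n-i}}\equiv s_{(n-i)}\pmod p$, these elements form a Galois
scaffold of precision $c$.
\end{proof}

\begin{remark} \label{support}
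If $t$ is linear we can arrange that $\Psi_i\in K[G_{(i-1)}]$. In this case the
polynomials $f_i(T)=\prod_{g\in G_{(i)}}(T-t(g))$ are additive. So the products
$F_s=\prod_if_i^{s_{(n-i)}}$, which are analogues of Carlitz's polynomials, obey
the same binomial formula as the $T^s$ and can replace them in the proof. The
$F_s(t)$ with $s\ge p^{n-i+1}$ span the functions vanishing on $G_{(i-1)}$, so the
element dual to $F_{p^{n-i}}(t)$ lies in $K[G_{(i-1)}]$.
\end{remark}

It remains to show that every suitable coordinate comes from an extension. The
inductive step is Saltman's Artin--Schreier construction \cite{salt}, with
(\ref{homotopy}) used to control valuations.

\begin{theorem} \label{realize}
Let $t$ be a coordinate on $G$ of type $\bb$ whose radius $\rho$ is an integer
prime to $p$, and suppose $\pr(t)\ge c\ge1$. Then there are an extension $L/K$ of
type $(G,\bb)$ and $x\in L$ such that \textup{(\ref{pair})} holds.
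\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ take $L=K$ and any $x$ with $v(x)=\rho$. Let
$n\ge1$. By Lemmas~\ref{quot}(a) and \ref{compare} it suffices to treat the case
where $t(g\sigma_n)=t(g)+\omega$ for all $g$. Set $\wp(T)=T^p-\omega^{p-1}T$ and
$y=\wp(t)$. By Lemma~\ref{quot}(b), $y$ is a coordinate on $G'$ of radius $\rho$
and positive precision for the valuation $v/p$. By induction there are a totally
ramified $G'$-extension $K'/K$ and $x'\in K'$ with $v(x')=p\rho$ and
$\mu(\delta x'-y)>p\rho$, where $\mu$ is formed using $v$.

Since $\sigma_n$ is central, $\delta t$ is a $2$-cocycle on $G'$. By
Lemma~\ref{compare} we have $\mu(\delta t)=w_y(\delta t)\ge\rho+c$. By
(\ref{homotopy}) for $K'/K$, the cochain $e=-\eta(\delta t)$ satisfies
$\delta e=-\delta t$ and $\mu(e)\ge\rho+c$. Thus $\gamma=t+e$ is a $1$-cocycle on
$G$ with values in $K'$, and $\gamma(\sigma_n)=\omega$. So $\wp(\gamma)=y+\wp(e)$
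is a $1$-cocycle on $G'$, and $\mu(\wp(\gamma)-\delta x')>p\rho$. Therefore
\[x''=x'+\eta(\wp(\gamma)-\delta x')\]
satisfies $v(x'')=p\rho$ and $\delta x''=\wp(\gamma)$.

Let $x$ be a root of $\wp(T)-x''$ and set $L=K'(x)$. As $v(\omega)>\rho$ we have
$v(x)=\rho$, so $L/K$ is totally ramified of degree $q$. The rule
$g(x)=x+\gamma(g)$ extends the action of $G$ on $K'$ to an action on $L$, which is
faithful since $\omega\ne0$. Hence $L/K$ is Galois with group $G$. Since
$\delta x-t=e$, condition (\ref{pair}) holds. By Lemma~\ref{compare} the
ramification numbers of $L/K$ are $v(t(g))-\rho=b(g)$.
\end{proof}

Thus, for every $G$ and $\bb$, some extension of type $(G,\bb)$ has a scaffold of
precision $c$ if and only if $G$ has a coordinate of type $\bb$, with integer
radius prime to $p$, whose precision is at least $c$.

\section{Scaffolds, optimal precision, and Hopf orders}

In this section we prove the main theorem and apply it to Galois module structure.
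Say that a type $\bb$ is \emph{admissible} if the $b_i$ are integers prime to $p$
which are congruent modulo $p^n$, and no value occurs more than
$\dim_{\F_p}\kappa$ times. The last condition holds for every extension of type
$(G,\bb)$ \cite[IV\,\S2]{cl}. So by Theorem~\ref{criterion} the type of an
extension with a scaffold is admissible. In the upper numbering the congruences
read $u_{i+1}\equiv u_i\pmod{p^{n-i}}$.

\begin{theorem} \label{main}
Let $K$ be a local field of characteristic $p$, let $G$ be a $p$-filtered group of
order $p^n$, let $\bb$ be admissible, and set $\cc=\cc(G,\bb)$.
\begin{enumerate}[(a)]
\item Suppose $\cc>0$. Then some extension $L/K$ of type $(G,\bb)$ has a Galois
scaffold. Every extension of this type which has a Galois scaffold has one of
precision $\cc$, with $\Psi_i\in K[G_{(i-1)}]$.
\item Suppose $0<\cc<\infty$. Some extension of type $(G,\bb)$ has a Galois
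scaffold of precision greater than $\cc$ if and only if some linear coordinate of
type $\bb$ has precision greater than $\cc$. This is impossible unless
$\cc_{ij}=\cc$ for two distinct similar pairs.
\item Suppose that $\cc\le0$ and $\bb$ is not resonant for $G$. Then no extension
of type $(G,\bb)$ has a Galois scaffold.
\end{enumerate}
\end{theorem}

\begin{proof}
Every coordinate of type $\bb$ has radius $\rho\equiv-b_1\pmod q$, so
Theorem~\ref{realize} applies to all those of positive precision.

(a) Choose $\rho\equiv-b_1\pmod q$ and set $\omega_k=\zeta_k\pi_K^{(\rho+b_k)/q}$
with $\zeta_k\in\OO_K^\times$. By admissibility we can choose the $\zeta_k$
belonging to each value of $b_k$ to be $\F_p$-independent in $\kappa$. Then
(\ref{adapted}) holds, and $\pr(t_\omega)\ge\cc$ by Corollary~\ref{linprec}.
Theorems~\ref{realize} and \ref{criterion} give an extension with a scaffold.

Now let $L/K$ be any extension of type $(G,\bb)$ with a scaffold, and choose $x,t$
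satisfying (\ref{pair}) with $c=1$. By Lemma~\ref{compare} and
Proposition~\ref{linearize}(a) there is a linear coordinate $t_0$ with
$\mu(t_0-\delta x)>v(x)$. Set $x_0=x+\eta(t_0-\delta x)$. Then $v(x_0)=v(x)$, and
$\delta x_0-t_0=-\eta\delta t_0$ by (\ref{homotopy}). By Corollary~\ref{linprec},
$x_0$ and $t_0$ satisfy (\ref{pair}) with $c=\cc$. Now apply
Theorem~\ref{criterion} and Remark~\ref{support}.

(b) A scaffold of precision greater than $\cc$ gives a coordinate of precision
greater than $\cc$, by Theorem~\ref{criterion} and Lemma~\ref{compare}.
Proposition~\ref{linearize} then provides a linear one, as well as the two similar
pairs. The converse follows from Theorems~\ref{realize} and \ref{criterion}.

(c) A scaffold would give a coordinate of positive precision, contrary to
Proposition~\ref{necessary}.
\end{proof}

In particular, away from the hyperplanes $\cc_{ij}^{(m)}=\cc_{i'j'}^{(m)}$, a
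scaffold of precision $c$ occurs in type $(G,\bb)$ if and only if $\bb$ is
admissible and $c\le\cc$. When all groups of order $p^n$ are considered together
no exceptions are needed.

\begin{cor} \label{uniform}
Let $\bb$ be admissible and let $c\ge1$. The following are equivalent:
\begin{enumerate}[(a)]
\item For every $p$-filtered group $G$ of order $p^n$, some extension of $K$ of
type $(G,\bb)$ has a Galois scaffold of precision $c$.
\item $b_{i+1}\ge p^nu_i+c$ for $1\le i<n$.
\end{enumerate}
\end{cor}

\begin{proof}
If $r_{ij}\ne1$ then $b(r_{ij})\ge b_{j+1}$ and $\nu_{ij}\le pu_j$. So (b) implies
$\cc(G,\bb)\ge c$ for all $G$, which gives (a). Conversely, given $i<n$, filter
$G=C_{p^2}\times C_p^{n-2}$ so that $r_{ii}=\sigma_{i+1}$ and all other $r_{jk}$
are trivial. Then $\cc=b_{i+1}-p^nu_i$. As there is only one pair, parts (b) and
(c) of Theorem~\ref{main} show that $c\le\cc$.
\end{proof}

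Let $\fA_0=\{\alpha\in K[G]:\alpha(\OO_L)\subset\OO_L\}$ be the associated order of
$\OO_L$. Part (b) of the next result should be compared with the work of Bondarko
and Dievsky \cite{bd}, who related realizable Hopf orders to monogenic duals in
characteristic $0$.

\begin{cor} \label{hopf}
Let $L/K$ be an extension of type $(G,\bb)$ with a Galois scaffold of any
precision, and let $r$ be the least positive residue of $b_1$ modulo $p^n$. Assume
that $\cc(G,\bb)\ge r$.
\begin{enumerate}[(a)]
\item If $r\mid p^m-1$ for some $1\le m\le n$, then $\OO_L$ is free over $\fA_0$.
\item If $r=p^n-1$, then $\fA_0$ is a Hopf order. It is the $\OO_K$-dual of
$\OO_K[t]$ for a linear coordinate $t$ of type $\bb$ and radius $1$, and every
such $t$ arises from some $L/K$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By \cite[Theorem~4.8]{bce}, if all lower breaks are congruent to $r$ modulo
$p^n$, $r\mid p^m-1$ for some $1\le m\le n$, and there is a scaffold of precision
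at least $r$, then $\OO_L$ is free over $\fA_0$. Theorem~\ref{main}(a) supplies
the scaffold.

(b) The proof of Theorem~\ref{main}(a) gives $x$ and a linear $t$ satisfying
(\ref{pair}) with $c=q-1$. After multiplying both by a power of $\pi_K$ we have
$v(x)=1$. By Theorem~\ref{realize} every linear $t$ of type $\bb$ and radius $1$
occurs. Lemma~\ref{compare} gives $\delta x=t+\sum_{s<q}e_st^s$ with
$v(e_s)\ge q-s>0$. So by Nakayama's lemma
\[\OO_L\ot_{\OO_K}\OO_L=\OO_L[\delta x]=\OO_L[t]\]
inside $L^G$. An element of $K[G]$ preserves $\OO_L$ if and only if it pairs this
ring into $\OO_L$. Hence $\fA_0$ is the dual of $\OO_K[t]$. Being dual to a
subring of $K^G$, the order $\fA_0$ is a bialgebra. It is stable under the
antipode, which is the $(q-1)$st convolution power of the identity.
\end{proof}

\begin{remark}
If $p=2$ or $G$ is abelian, then every $\cc_{ij}$ is congruent to $b_1$ modulo
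$p^n$. In these cases the hypothesis $\cc\ge r$ is the same as $\cc>0$.
\end{remark}

\section{Dihedral and abelian examples}

We first return to the group studied in \cite[\S6]{EK}. Let $p=2$ and let $G$ be
dihedral of order $16$, generated by a rotation $\sigma$ and a reflection $\tau$.
Take $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(\sigma,\tau,\sigma^2,\sigma^4)$. The
nontrivial $r_{ij}$ are $r_{11}=r_{12}=\sigma_3$ and $r_{23}=r_{33}=\sigma_4$, so
\[\cc=\min\{b_3-8(u_1+u_2),\;b_4-16u_3\}.\]

\begin{example}
The extension in \cite[Example~6.2]{EK} has lower breaks $1,17,113,561$ and is
shown there to have a scaffold of precision $14$. By Theorem~\ref{main}(a) the
same extension has a scaffold of precision $33$. The extension in
\cite[Example~6.3]{EK} has lower breaks $15,31,351,1759$. Here $\cc=47$ is attained
by only one pair, so the largest precision of a scaffold on it is exactly $47$.
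\end{example}

\begin{example}
Smaller breaks can be used for both applications. For $\bb=(1,17,81,401)$ the upper
breaks are $1,9,25,65$ and $\cc=1$, so we get an extension whose ring of integers is
free over $\fA_0$. For $\bb=(15,31,319,1535)$ the upper breaks are $15,23,95,247$
and $\cc=15$. Thus the dual of
\[\OO_K[\pi_K\ep_1+\pi_K^2\ep_2+\pi_K^{20}\ep_3+\pi_K^{96}\ep_4]\]
is a Hopf order in $K[G]$, and it is the associated order of a ring of integers. On
the other hand, an admissible type $(1,17,65,b_4)$ with $b_4>321$ has $\cc=-15$ and
is not resonant. No extension with these breaks has a scaffold, however large $b_4$
is.
\end{example}

The last example shows that resonant types must be excluded from
Theorem~\ref{main}(c).

\begin{example} \label{wall}
Let $p$ be any prime, $G=C_{p^2}^d$, $n=2d$, and $\sigma_{d+i}=\sigma_i^p$ for
$1\le i\le d$. Set $b_i=iq-1$ and $b_{d+i}=qu_i-1$ for $1\le i\le d$. This type is
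strictly increasing, is admissible for every $K$, and satisfies (H). We have
$\cc_{ii}=-1$ for $1\le i\le d$, so $\cc=-1$. We claim that some extension of type
$(G,\bb)$ has a scaffold if and only if $0$ is a sum of $d$ elements of
$\kappa^\times$.

The $M_{ii}$ are multiples of $\CC$ with equal valuations, so the condition is
necessary by Proposition~\ref{linearize}(b). Suppose it holds. Take a linear
coordinate $t_\omega$ and set $y=t_\omega^p-\omega_n^{p-1}t_\omega$. Since the $b_k$
are distinct, the product formula in the proof of Lemma~\ref{moore} shows that the
leading term of $\xi_i$ depends only on $\omega_1,\dots,\omega_i$. So we can choose
$\omega_{d+1},\dots,\omega_{2d}$ to make the leading terms of
$\sum_{i\le d}\omega_{d+i}\xi_i^p$ cancel. Then $\pr(t_\omega)>-1$ by
Proposition~\ref{lead}. The finite values of $w_y$ lie in $p\Z$ and $p\nmid\rho$, so
$\pr(t_\omega)\ne0$. Hence $\pr(t_\omega)\ge1$, and the claim follows from
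Theorems~\ref{realize} and \ref{criterion}.

For $d=2$ we get a scaffold with $\cc<0$ over every $K$. For $p=2$ and $d=3$ a
scaffold exists if and only if $\kappa\ne\F_2$. So on the resonant hyperplanes the
existence of a scaffold need not be determined by $G$ and $\bb$, even when the breaks
are distinct.
\end{example}

\end{document}
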